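# The Gross–Pitaevskii limit of BCS theory: sharp rate, first correction, and expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hainzl and Seiringer proved that the zero-temperature BCS energy of a dilute gas of bound fermion pairs equals $h(E^{\rm GP}+e)$, with $-Ch^{1/5}\le e\le Ch$. Later work on related geometries reached $e=O(h)$. We prove the sharp bound $e=O(h^2)$, uniformly in the size of the periodicity cell and allowing nonzero magnetic flux. We compute the limit of $e/h^2$, with no uniqueness or nondegeneracy assumption on the Gross–Pitaevskii minimizer. For smooth fields we prove an asymptotic expansion to all orders.

## 1. Setting and results

### 1.1 The model

Let $V\in L^{3/2}(\mathbb R^3)$ be real and even, and suppose that $-\Delta+V$ has lowest eigenvalue $-E_b<0$. Put $p=-i\nabla_r$ and $H=p^2+V+E_b$. Let $\varphi$ be the positive normalized ground state of $H$, which is even. Let $R$ be the reduced resolvent: $R\varphi=0$, and $R=H^{-1}$ on $\varphi^\perp$. With $\hat\varphi(q)=\int\varphi\, e^{-iq\cdot r}dr$, set
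$$\varphi_3=\varphi*\varphi*\varphi,\qquad \zeta=(p^2+E_b)\varphi_3,\qquad g=\langle\varphi,\zeta\rangle=\int(q^2+E_b)\hat\varphi(q)^4\frac{dq}{(2\pi)^3}.$$

Let $\Lambda\subset\mathbb R^3$ be any lattice. Give $\mathbb T=\mathbb R^3/\Lambda$ the Lebesgue measure normalized to total mass one. Let $W\in L^\infty(\mathbb T)$ be real, and let $A\in C^1(\mathbb R^3;\mathbb R^3)$ satisfy
$$A(x+\lambda)=A(x)+\nabla\chi_\lambda(x),\qquad \chi_{\lambda+\lambda'}(x)-\chi_\lambda(x)-\chi_{\lambda'}(x+\lambda)\in\pi\mathbb Z\qquad(\lambda,\lambda'\in\Lambda)$$
for some real functions $\chi_\lambda$. Thus $B=\operatorname{curl}A$ is continuous and periodic, with quantized and possibly nonzero flux.

Put $k=h^2(-i\nabla+A)^2+E_b+h^2W$ and $U_\lambda f(x)=e^{i\chi_\lambda(x)}f(x+\lambda)$. We always take $h$ so small that $h^2\|W\|_\infty\le E_b/2$. A *state* is an operator
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,$$
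on $L^2(\mathbb R^3)^2$ that commutes with all $U_\lambda\oplus\overline{U_\lambda}$ and has $\operatorname{Tr}k\gamma<\infty$. Here $\operatorname{Tr}$ is the trace per unit volume. It is normal and cyclic, and satisfies Hölder's inequality (see [7, 8]). With $\mathcal C$ a cell of $\Lambda$, define
$$\mathcal E^{\rm BCS}(\Gamma)=\operatorname{Tr}k\gamma+\frac1{|\mathcal C|}\int_{\mathcal C\times\mathbb R^3}V\big(\tfrac{x-y}h\big)|\alpha(x,y)|^2dx\,dy,\qquad E^{\rm BCS}=\inf_\Gamma\mathcal E^{\rm BCS}(\Gamma).$$

Order parameters satisfy $e^{2i\chi_\lambda(X)}\psi(X+\lambda)=\psi(X)$. Their Sobolev norms are defined with $\Pi=-i\nabla+2A$. Set
$$\mathcal E^{\rm GP}(\psi)=\int_{\mathbb T}\Big(\tfrac14|\Pi\psi|^2+W|\psi|^2+g|\psi|^4\Big),\qquad L=\tfrac14\Pi^2+W,\qquad L_\psi=L+2g|\psi|^2.$$
Let $E^{\rm GP}$ be the minimum of $\mathcal E^{\rm GP}$, and $\mathcal M$ the set of minimizers.

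To describe $\alpha$, write $x=X+hr/2$ and $y=X-hr/2$. Let $\Phi(x,y)$ be the line integral of $A$ along the segment from $x$ to $y$, and let $\omega=\Phi(X,x)+\Phi(X,y)$. A *symbol* is a function $u(X,r)$ with the periodicity of an order parameter in $X$. It defines an operator $\check u$ with kernel
$$\check u(x,y)=h^{-3}e^{-i\omega}u(X,r).$$
For every state there is a unique decomposition
$$\alpha=h\check u,\qquad u=\Psi(X)\varphi(r)+\xi(X,r),\qquad \xi\perp\varphi. \tag{1}$$
Here $u$ is even in $r$, and $\xi\perp\varphi$ means $\int\varphi(r)\xi(X,r)dr=0$ for almost every $X$. Unmarked norms are $L^2$ norms.

### 1.2 Previous results

Hainzl and Seiringer [1] treat $\Lambda=\mathbb Z^3$ and $\chi_\lambda=0$, with $\hat W$ and $(1+|\cdot|)\hat A$ summable. They prove
$$-Ch^{1/5}\le h^{-1}E^{\rm BCS}-E^{\rm GP}\le Ch.$$
For approximate minimizers they obtain
$$\alpha=\tfrac h2\big(\Psi\,\hat\varphi(-ih\nabla)+\hat\varphi(-ih\nabla)\Psi\big)+\sigma,\tag{2}$$
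with a suitable approximate GP minimizer $\Psi$ and $\operatorname{Tr}\sigma\sigma^*\le Ch^{3/5}$.

Using ideas of Hainzl and Schlein [2], better rates were later obtained in nonperiodic settings without magnetic field. The error, relative to the GP term, is:

- $O(h^{1/2})$ for the Bogolubov–Hartree–Fock functional (Bräunlich, Hainzl and Seiringer [3]);
- $O(h^\nu)$ for every $\nu<1$ in convex Dirichlet domains (Frank, Lemm and Simon [4]);
- $O(h)$ in a trap (Calignano and Correggi [5]).

Corrections to GP theory for contact interactions were derived formally by Pieri and Strinati [6]. Nonzero flux has been treated in the different regime near the critical temperature [8]. We know of no earlier proof of a relative error $o(h)$, or of a bound uniform in the cell for inhomogeneous fields.

### 1.3 New results

**Theorem 1 (sharp rate, uniformly in the volume).** For every $M>0$ there are $C,h_0>0$, depending only on $V$ and $M$, with the following property. If $\|B\|_\infty+\|W\|_\infty\le M$ and $0<h\le h_0$, then
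$$|E^{\rm BCS}-hE^{\rm GP}|\le Ch^3.$$
Moreover, let $\mathcal E^{\rm BCS}(\Gamma)\le h(E^{\rm GP}+\epsilon)$ with $0\le\epsilon\le1$, and define $\Psi,\xi$ by (1). Then there is $\psi$ with $\|\psi\|_\infty+\|\psi\|_{H^2}\le C$ such that
$$\mathcal E^{\rm GP}(\psi)\le E^{\rm GP}+\epsilon+Ch^2,\qquad \|\Psi-\psi\|_{H^1}^2+h^{-2}\|\xi\|^2\le C(\epsilon+h^2).$$
In the setting of [1], this $\Psi$ satisfies $\mathcal E^{\rm GP}(\Psi)\le E^{\rm GP}+C(\epsilon+h^2)$, and (2) holds with $\operatorname{Tr}\sigma\sigma^*\le C_Ah(\epsilon+h^2)$. The constant $C_A$ may also depend on $\|A\|_{C^1}$.

So for states within $O(h^3)$ of the minimum, the bound $h^{3/5}$ of [1] becomes $h^3$.

To state the correction, write $n=|\psi|^2$ and $j=\operatorname{Re}\bar\psi\Pi\psi$, and define
$$J_\psi=\tfrac12\psi\,(B\times r)\cdot p\varphi+2n\psi\,\zeta,\qquad G=-\frac14\int y\otimes y\;(\varphi*\varphi)(y)\,\big((V\varphi)*\varphi\big)(y)\,dy,$$
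$$\begin{aligned}K(\psi)={}&\frac18\int_{\mathbb T}\int_{\mathbb R^3}\varphi(r)^2\Big[W\,(r\cdot\nabla)^2n-(B\times r)\cdot(r\cdot\nabla)j+\tfrac12|B\times r|^2n\Big]dr\,dX\\&-\int_{\mathbb T}\nabla n\cdot G\nabla n+\langle\varphi,\varphi_3\rangle\operatorname{Re}\langle L\psi,n\psi\rangle+2\langle\varphi_3,\zeta\rangle\int_{\mathbb T}n^3,\end{aligned}$$
$$\mathcal E_1(\psi)=K(\psi)-\langle J_\psi,RJ_\psi\rangle.$$
Here $\nabla$ acts on $X$, and $R$ acts on $r$.

**Theorem 2 (first correction).** For fixed $\Lambda,A,W$, as $h\to0$,
$$E^{\rm BCS}=hE^{\rm GP}+h^3E_1+o(h^3),\qquad E_1=\min_{\mathcal M}\mathcal E_1.$$
Suppose $\mathcal E^{\rm BCS}(\Gamma_h)\le E^{\rm BCS}+o(h^3)$. Then, along a subsequence, $\Psi_h\to\psi_*$ in $H^1$ and $h^{-2}\xi_h\to-RJ_{\psi_*}$ in $L^2$, where $\psi_*$ minimizes $\mathcal E_1$ on $\mathcal M$.

For every admissible $V$, the orders $h^3$ for the energy error and for $\operatorname{Tr}\sigma\sigma^*$ are each attained for suitable $W$.

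Call $\mathcal M$ *nondegenerate* if $\mathcal M=\{e^{i\vartheta}\psi_*\}$ with $\psi_*\ne0$, and the Hessian of $\mathcal E^{\rm GP}$ at $\psi_*$ has kernel $\mathbb Ri\psi_*$.

**Theorem 3 (all orders).** Fix $\Lambda$, and let $A$ and $W$ be smooth.

(a) There are a locally finite set $I\subset\mathbb R$ of rational numbers greater than $3$, and real numbers $e_\beta$, such that for every $N$
$$E^{\rm BCS}=hE^{\rm GP}+h^3E_1+\sum_{\beta\in I,\ \beta<N}e_\beta h^\beta+O(h^N).$$

(b) If $\mathcal M$ is nondegenerate, only odd integers $\beta$ occur. Moreover, for every $N$ there are $h$-independent symbols $u_0=\psi_*\varphi,u_1,\dots,u_N$ such that
$$\mathcal E^{\rm BCS}(\Gamma)\le E^{\rm BCS}+h^{4N+5}\quad\Longrightarrow\quad\min_\vartheta\Big\|e^{i\vartheta}u-\sum_{l\le N}h^{2l}u_l\Big\|=O(h^{2N+2}).$$
Nondegeneracy holds whenever $A=0$, $\chi_\lambda=0$ and $E^{\rm GP}<0$.

We do not treat boundaries, traps, or direct and exchange terms.

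**Method.** Operator convexity bounds the energy of an arbitrary state from below by an expansion around a regular comparison state. An $L^1$-penalized GP problem supplies that comparison state, with bounds independent of the volume. Expressing $\gamma$ through $\alpha\bar\alpha$ is in the spirit of [2, 3]. The phases $\Phi$ come from gauge-covariant perturbation theory [10], used in BCS theory in [8]. Section 7 is a Lyapunov–Schmidt reduction; see [9] for such a reduction near the critical temperature.

In Sections 2–6, constants depend only on $V$ and $M$ unless stated otherwise. We put
$$\delta_h=h+\sup_{|y|\le h}\big(\|B(\cdot+y)-B\|_\infty+\|W(\cdot+y)-W\|\big).$$
Then $\delta_h\le C$ always, and $\delta_h\to0$ for fixed fields.

## 2. Pair coordinates

### 2.1 The kinetic energy

Let $\tau=h^3\operatorname{Tr}$. A change of variables and the Schur test give
$$\tau(\check u^*\check v)=\langle u,v\rangle,\qquad \|\check u\|_{\rm op}\le[u]:=\int\sup_X|u(X,r)|\,dr.\tag{3}$$
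With $x_\theta=x+\theta(y-x)$, an integration by parts in $\theta$ gives
$$d\Phi(x,y)=A(y)\cdot dy-A(x)\cdot dx+\int_0^1\big((y-x)\times B(x_\theta)\big)\cdot dx_\theta\;d\theta.$$
Applying this to $\omega$, we find that $h(-i\nabla+A)\check u$ has symbol $Du$, where
$$D=p_h+\tfrac h2\Pi_h,\qquad \Pi_h=\Pi+h\mathsf a,\qquad p_h=p+h^2\mathsf b.$$
Writing $B_\pm=B(X\pm\theta hr/2)$, the two vector fields are
$$\mathsf a=\tfrac12\int_0^1(B_+-B_-)\,d\theta\times r,\qquad \mathsf b=\tfrac14\int_0^1\theta(B_++B_-)\,d\theta\times r.$$
In the variable $r$, $\mathsf a$ is even and $\mathsf b$ is odd. With $\mathsf b_0=\frac14B(X)\times r$ and $\langle r\rangle=(1+r^2)^{1/2}$,
$$|\mathsf a|+|\mathsf b|\le C|r|,\qquad|\mathsf a|+|\mathsf b-\mathsf b_0|\le C\delta_h\langle r\rangle^2.\tag{4}$$

Let $\mathcal D$ be the space of even symbols with $\|u\|_h^2:=\|Du\|^2+\|u\|^2<\infty$. By parity, $\|Du\|^2=\|p_hu\|^2+\frac{h^2}4\|\Pi_hu\|^2$ on $\mathcal D$. Define the quadratic forms
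$$\mathsf q(u)=\|p_hu\|^2+\langle u,(V+E_b)u\rangle,\qquad \mathcal Q(u)=\tfrac14\|\Pi_hu\|^2+\langle u,W_hu\rangle+h^{-2}\mathsf q(u),$$
where $W_h=\frac12W(X+hr/2)+\frac12W(X-hr/2)$. We use the same letters for the sesquilinear forms, and read $\check u^*k\check v$ as $(k^{1/2}\check u)^*(k^{1/2}\check v)$. Then
$$\tau(\check u^*k\check v)+\langle u,Vv\rangle=h^2\mathcal Q(u,v)\qquad(u,v\in\mathcal D).\tag{5}$$

For $u\in\mathcal D$, the function $\Psi=\int\varphi u\,dr$ lies in $H^1$, since $\Pi\Psi=\int\varphi\,(\Pi_hu-h\mathsf au)\,dr$.

### 2.2 The two-body operator

Let $\mathcal H^s$ be the space of $f$ with $\langle r\rangle^lf\in H^s(\mathbb R^3)$ for all $l$.

**Lemma 4.** (i) We have $\varphi\in\mathcal H^1$, and $R:\mathcal H^{-1}\to\mathcal H^1$ is continuous.

(ii) For small $h$ and $\xi\perp\varphi$, we have $\mathsf q(\xi)\ge c(\|p_h\xi\|^2+\|\xi\|^2)$.

*Proof.* (i) Split $V$ into a bounded, compactly supported part and a part small in $L^{3/2}$. This gives
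$$\|F\|_{H^1}^2\le C\langle F,HF\rangle+C\|\langle r\rangle^{-1}F\|^2.$$
Take $F=mf$ with $f\in H^1$ and $m=\min(\langle r\rangle,N)^l$. Use $\langle F,HF\rangle=\operatorname{Re}\langle F,mHf\rangle+\|f\nabla m\|^2$ and let $N\to\infty$. We get
$$\|\langle r\rangle^lf\|_{H^1}\le C_l\big(\|\langle r\rangle^lHf\|_{H^{-1}}+\|\langle r\rangle^{l-1}f\|\big).$$
Induction on $l$ proves (i).

(ii) It suffices to prove the bound at fixed $X$. If it failed, there would be real vector fields with $|\beta_l(r)|\le|r|/l$ and functions $f_l\perp\varphi$ such that
$$\|(p+\beta_l)f_l\|^2+E_b\|f_l\|^2=1,\qquad\int V|f_l|^2\le-1+1/l.$$
A subsequence converges to some $f\perp\varphi$ almost everywhere, and weakly in $L^2$ and $H^1_{\rm loc}$. By the diamagnetic and Sobolev inequalities, $|f_l|^2$ is bounded in $L^3$, so it converges weakly to $|f|^2$. Hence $\int V|f|^2\le-1$, while $\|pf\|^2+E_b\|f\|^2\le1$. So $f$ is a nonzero ground state of $H$ orthogonal to $\varphi$, which is impossible. ∎

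In particular, $V\varphi$ is integrable against every polynomial weight.

If $\langle r\rangle f\in L^2_XH^1_r$ and $Hf\in L^2$, expanding $p_h$ gives
$$\mathsf q(f,w)=\langle Hf,w\rangle+h^2\langle\mathsf b\cdot pf,w\rangle+h^2\langle\mathsf bf,p_hw\rangle.\tag{6}$$
Since $\varphi$ is real, functions $\eta,\eta'$ of $X$ satisfy
$$\mathsf q(\eta\varphi,\eta'\varphi)=h^4\langle\mathsf b\eta\varphi,\mathsf b\eta'\varphi\rangle.\tag{7}$$

### 2.3 Triple products

Let $S_y=e^{iy\cdot\Pi}$, that is, $S_y\psi(X)=e^{2i\Phi(X,X+y)}\psi(X+y)$. It is an isometry of every $L^p$. Let $T(u_1,u_2,u_3)$ be the symbol of $\check u_1\check u_2^*\check u_3$. We claim that
$$T(u_1,u_2,u_3)(X,r)=\int_{r_1+r_2+r_3=r}e^{i\Theta}\,S_{hs}u_1(X,r_1)\,\overline{S_{h(s+t)}u_2(X,-r_2)}\,S_{ht}u_3(X,r_3)\,dr_1dr_2,\tag{8}$$
where
$$s=\tfrac12(r_2+r_3),\qquad t=-\tfrac12(r_1+r_2),\qquad|\Theta|\le Ch^2\delta_h\ell^3,\qquad\ell=1+\sum|r_i|.$$

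To see this, compose the kernels along $x_0=x$, $x_i=x_{i-1}-hr_i$, $x_3=y$. The midpoints $X_i$ of the three segments are $X+hs$, $X+h(s+t)$ and $X+ht$. When the $i$-th factor is written in terms of $S$, it carries the phase
$$(-1)^i\sum_{z\in\{x_{i-1},x_i\}}\big[\Phi(X,X_i)+\Phi(X_i,z)\big].$$
By Stokes' theorem, each bracket is $\Phi(X,z)$ plus the flux through the triangle $(X,X_i,z)$. The terms $\Phi(X,z)$ telescope to $-\omega$. So $\Theta$ is a signed sum of three pairs of fluxes. The two triangles of each pair have opposite area vectors, so we may replace $B$ by $B-B(X)$. This gives the bound on $\Theta$.

## 3. A convexity inequality

Let
$$f(x)=\tfrac12\big(1-\sqrt{1-4x}\big)=\sum_{l\ge1}c_lx^l.$$
Here $c_1=c_2=1$, $c_3=2$ and $0<c_l\le4^l$. Define
$$N_l(v)=\tau\big(k(\check v\check v^*)^l\big),\qquad\mathcal F(v)=\mathcal Q(v)+\sum_{l\ge2}c_lh^{2l-4}N_l(v),$$
$$\mathcal B_v(w)=\mathcal Q(w)+2\operatorname{Re}\tau(\check w^*k\check v\check v^*\check w).$$
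Primes on functionals denote real directional derivatives.

**Lemma 5.** Let $v\in\mathcal D$ satisfy $\|v\|_h+[v]+[Dv]\le C_1$. The following hold for small $h$, with constants depending also on $C_1$.

(i) $|N_l(v)|\le C^l$ and $|N_l'(v)w|\le C^l\|w\|_h$.

(ii) $E^{\rm BCS}\le h\mathcal F(v)$.

(iii) The symbol $u$ of any state lies in $\mathcal D$, and with $w=u-v$,
$$h^{-1}\mathcal E^{\rm BCS}(\Gamma)\ge\mathcal F(v)+\mathcal F'(v)w+\mathcal B_v(w)-Ch^2\|w\|_h^2.$$

*Proof.* By (3), both $\check v$ and $k^{1/2}\check v$ are bounded in operator norm and in the Hilbert–Schmidt norm of $\tau$. Hölder's inequality gives (i).

For (ii), take $\alpha=h\check v$ and $\gamma=f(\alpha\alpha^*)$. Then $\gamma\alpha=\alpha\bar\gamma$ and $\gamma-\gamma^2=\alpha\alpha^*$, so $\Gamma$ is a projection. By (5), its energy is $h\mathcal F(v)$.

For (iii), put $\rho=\alpha\alpha^*$. The inequality $\Gamma^2\le\Gamma$ gives $(1-2\gamma)^2\le1-4\rho$. The square root is operator monotone, so
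$$1-2\gamma\le|1-2\gamma|\le\sqrt{1-4\rho}.$$
Thus $\gamma\ge f(\rho)\ge\rho$, and in particular $u\in\mathcal D$.

The square root is also operator concave, so $f$ is operator convex on $[0,\frac14]$. Put $\rho_0=h^2\check v\check v^*$, which has norm less than $\frac14$. The tangent inequality at $\rho_0$ gives
$$\gamma\ge f(\rho_0)+\sum_{l\ge1}c_l\sum_{i=0}^{l-1}\rho_0^i(\rho-\rho_0)\rho_0^{l-1-i},\qquad \rho-\rho_0=h^2(\check w\check v^*+\check v\check w^*+\check w\check w^*).$$
Multiply by $k^{1/2}$ on both sides, take the trace, add the interaction energy, and divide by $h$. The terms of degree zero and one in $w$ give $\mathcal F(v)+\mathcal F'(v)w$. The quadratic terms from the interaction and from $l=1,2$ give $\mathcal B_v(w)$. In each remaining term, estimate the two factors containing $\check w$ in Hilbert–Schmidt norm and all others in operator norm. Their sum is at most $\sum_{l\ge3}C^lh^{2l-4}\|w\|_h^2\le Ch^2\|w\|_h^2$. ∎

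## 4. Regularizing the order parameter

Call $\psi$ *regular* if $\|\psi\|_\infty+\|\Pi\psi\|_\infty+\|\psi\|_{H^2}\le C_0$.

**Lemma 6.** One can choose $C_0=C_0(V,M)$ so that every GP minimizer is regular and the following holds. For each $\Psi\in H^1$ there is a regular $\psi$ such that $\eta=\Psi-\psi$ satisfies
$$\operatorname{Re}\langle L_\psi\psi,\eta\rangle\ge0,\qquad\langle\eta,L_\psi\eta\rangle\ge\tfrac18\|\eta\|_{H^1}^2.$$

*Proof.* **Step 1.** Suppose $\psi\in H^1$ and $\|L_\psi\psi\|_\infty\le m^3$ with $m\ge1$. We show that
$$\|\psi\|_\infty\le Cm,\qquad\|\Pi\psi\|_\infty\le Cm^2,\qquad\|\psi\|_{H^2}\le Cm^3.\tag{9}$$
Test $L_\psi\psi$ against $(1-\kappa/|\psi|)_+\psi$. The real part of the kinetic term is nonnegative, so
$$\int_{\mathbb T}(|\psi|-\kappa)_+\big(2g|\psi|^3-M|\psi|-m^3\big)\le0.$$
Taking $\kappa=Cm$ with $C$ large gives the first bound. Consequently $\|\Pi^2\psi\|_\infty\le Cm^3$.

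For the other bounds we choose a good gauge on the unit ball around an arbitrary point $X_0$. The potential $A_1=A-\nabla\Phi(X_0,\cdot)$ obeys $|A_1(x)|\le M|x-X_0|$. Let $\chi$ be a standard cutoff equal to one on the ball, and put
$$A_2=\operatorname{curl}(-\Delta)^{-1}\operatorname{curl}(\chi A_1).$$
The field $\operatorname{curl}(\chi A_1)=\chi B+\nabla\chi\times A_1$ is bounded and compactly supported. Hence $\|A_2\|_\infty+\|\nabla A_2\|_{L^4}\le C$ by the Calderón–Zygmund inequality. Also $\operatorname{div}A_2=0$, and $\operatorname{curl}A_2=B$ on the ball.

In this gauge, $\Pi^2=-\Delta-4iA_2\cdot\nabla+4|A_2|^2$ has bounded coefficients. The interior $W^{2,4}$ estimate and Morrey's inequality, rescaled to the ball of radius $1/m$, give
$$|\Pi\psi(X_0)|\le C\big(m^{-1}\|\Pi^2\psi\|_\infty+m\|\psi\|_\infty\big)\le Cm^2.$$
On the unit scale, the same estimate bounds the $L^2$ norm of each $\Pi_i\Pi_l\psi$ over the ball of radius $\frac12$ by $Cm^3$. Averaging the square of this bound over $X_0\in\mathbb T$ proves (9), with constants independent of $\Lambda$.

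GP minimizers satisfy $L_\psi\psi=0$, so they obey (9) with $m=1$.

**Step 2.** Let $\psi$ minimize $\mathcal E^{\rm GP}(\psi)+2m^3\|\Psi-\psi\|_1$ over $H^1$. A minimizer exists by the direct method. Variation in an arbitrary direction $\chi$ gives $|\langle L_\psi\psi,\chi\rangle|\le m^3\|\chi\|_1$. So $\|L_\psi\psi\|_\infty\le m^3$, and (9) holds.

Variation in the directions $\pm\eta$ gives
$$\operatorname{Re}\langle L_\psi\psi,\eta\rangle=m^3\|\eta\|_1\ge0.$$
These two facts force $\overline{L_\psi\psi}\,\eta=m^3|\eta|$ almost everywhere. Multiply by $|\eta|$, integrate by parts, and use (9):
$$m^3\|\eta\|^2=\langle L_\psi\psi,|\eta|\eta\rangle\le Cm^2\|\eta\|\|\Pi\eta\|+Cm\|\eta\|^2+Cm\|\psi\eta\|^2.$$
For large $m$ this implies $m^2\|\eta\|^2\le C'Z$, where $Z=\frac14\|\Pi\eta\|^2+2g\|\psi\eta\|^2$ and $C'$ is independent of $m$. Fix such an $m$ with $m^2\ge2C'(M+1)$. Then
$$\langle\eta,L_\psi\eta\rangle\ge Z-M\|\eta\|^2\ge\tfrac12Z+\|\eta\|^2\ge\tfrac18\|\eta\|_{H^1}^2.\qquad∎$$

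## 5. Expansion around a regular function

For $w=\eta\varphi+\xi\in\mathcal D$ with $\xi\perp\varphi$, put
$$\|w\|_*^2=\|\eta\|_{H^1}^2+h^{-2}\|\xi\|_h^2.$$
Then $\|w\|_h\le C\|w\|_*$.

**Proposition 7.** Let $\psi$ be regular and $v=\psi\varphi$. Then Lemma 5 applies to $v$, and:

(a) $\mathcal F(v)=\mathcal E^{\rm GP}(\psi)+h^2K(\psi)+O(h^2\delta_h)$;

(b) $\mathcal F'(v)w=2\operatorname{Re}\langle L_\psi\psi,\eta\rangle+2\operatorname{Re}\langle J_\psi,\xi\rangle+O(h\delta_h)\|w\|_*$;

(c) $\mathcal B_v(w)=\langle\eta,L_\psi\eta\rangle+\frac14\|\Pi_h\xi\|^2+h^{-2}\mathsf q(\xi)+O(h)\|w\|_*^2$.

The statement holds for any value of $C_0$, with constants depending on $V,M,C_0$.

*Proof.* Regularity bounds $n$ in $H^2$, and $j$ and $n\psi$ in $H^1$. In both norms $\|\cdot\|$ and $[\,\cdot\,]$ we have
$$Dv=\psi\,p\varphi+\tfrac h2(\Pi\psi)\varphi+O(h^2).\tag{10}$$
In particular, Lemma 5 applies.

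**Step 1: the quadratic part.** For every $w\in\mathcal D$ and $\eta\in H^1$ we claim
$$\mathcal Q(v,w)=\big\langle(L\psi)\varphi+\tfrac12\psi(B\times r)\cdot p\varphi,\,w\big\rangle+O(\delta_h)\|w\|_h,\tag{11}$$
$$\mathcal Q(v,\eta\varphi)=\langle L\psi,\eta\rangle+O(h\delta_h)\|\eta\|_{H^1}.\tag{12}$$

For (11), use (4), the bound $\|(W_h-W)v\|\le C\delta_h$, and
$$\langle\Pi_hv,\Pi_hw\rangle=\langle\Pi^2v,w\rangle+h\langle\mathsf a\cdot\Pi v,w\rangle+\langle\mathsf av,h\Pi_hw\rangle.$$
For the remaining term, (6), (4) and $\operatorname{div}_r\mathsf b_0=0$ give
$$h^{-2}\mathsf q(v,w)=\langle2\mathsf b_0\cdot pv,w\rangle+O(\delta_h)\|w\|_h.$$

In (12), the magnetic errors are controlled by (4) and (7). For the potential, put $y=hr/2$ and apply the following identity to $F=\bar\psi\eta$:
$$\int_{\mathbb T}(W_h-W)F=\frac12\int_0^1\!\int_{\mathbb T}\big[W(X-\theta y)-W(X+\theta y)\big]\,y\cdot\nabla F(X)\,dX\,d\theta.\tag{13}$$

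Next, by (4) and (7),
$$\mathcal Q(v)=\langle\psi,L\psi\rangle+\iint\varphi^2\Big[(W_h-W)n+\tfrac h2\mathsf a\cdot j+h^2|\mathsf b_0|^2n\Big]+O(h^2\delta_h).$$
Taylor's formula and a translation of $X$ give
$$\int_{\mathbb T}(W_h-W)n=\frac12\int_{-1}^1(1-|\theta|)\int_{\mathbb T}W(X-\theta y)\,(y\cdot\nabla)^2n\,dX\,d\theta,$$
$$\int_{\mathbb T}\mathsf a\cdot j=-\frac12\int_{-1}^1(1-|\theta|)\int_{\mathbb T}\big(B(X-\theta y)\times r\big)\cdot(y\cdot\nabla)j\,dX\,d\theta.$$
Removing the shifts $\theta y$ changes $\mathcal Q(v)$ by $O(h^2\delta_h)$. If $K_0$ denotes the first line in the definition of $K$, we obtain
$$\mathcal Q(v)=\langle\psi,L\psi\rangle+h^2K_0(\psi)+O(h^2\delta_h).\tag{14}$$

**Step 2: triple products.** Let $f_1,f_2,f_3\in\{\varphi,p_1\varphi,p_2\varphi,p_3\varphi\}$. Each satisfies $\overline{f_i(-r)}=f_i(r)$. Suppose two of $\psi_1,\psi_2,\psi_3$ equal $\psi$, and the other is some $\eta\in H^1$. Then, in $L^2$,
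$$T(\psi_1f_1,\psi_2f_2,\psi_3f_3)=\psi_1\bar\psi_2\psi_3\;f_1*f_2*f_3+O(h)\|\eta\|_{H^1}.\tag{15}$$
Indeed, insert $\|S_y\psi-\psi\|_\infty\le C|y|$ and $\|S_y\eta-\eta\|\le|y|\|\Pi\eta\|$ in (8). Then use Minkowski's inequality in $X$ and Young's inequality in $r$.

If all three functions equal $\psi$, we can go one order further, because $S_y\psi=\psi+iy\cdot\Pi\psi+O_{L^2}(|y|^2)$ and $\Theta=O(h^2\ell^3)$. The term of order $h$ has one extra factor linear in $(r_1,r_2,r_3)$. Its parity in $r$ is therefore opposite to that of the leading term. Together with (10), and with (15) for $\eta=\Pi_i\psi$, this yields
$$\begin{aligned}T(v,v,v)&=n\psi\,\varphi_3+h\,(\text{odd})+O(h^2),\\ T(D_iv,v,v)&=n\psi\,p_i\varphi_3+h\,(\text{even})+O(h^2),\\ T(v,D_iv,D_iv)&=n\psi\,p_i^2\varphi_3+h\,(\text{odd})+O(h^2).\end{aligned}\tag{16}$$
The errors are in $L^2$, and "odd" and "even" stand for symbols of that parity with bounded $L^2$ norm.

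**Step 3: proof of (b).** By cyclicity,
$$\begin{aligned}\tfrac12N_2'(v)w&=\operatorname{Re}\tau(\check w^*k\check v\check v^*\check v)+\operatorname{Re}\tau(\check w^*\check v\check v^*k\check v)\\&=\operatorname{Re}\sum_i\Big[\langle D_iw,T(D_iv,v,v)\rangle+\langle w,T(v,D_iv,D_iv)\rangle\Big]\\&\qquad+2E_b\operatorname{Re}\langle w,T(v,v,v)\rangle+O(h^2)\|w\|.\end{aligned}$$
Insert (16). For $w=\eta\varphi$ we have $Dw=\eta\,p\varphi+\frac h2(\Pi\eta)\varphi+O(h^2)\|\eta\|$, and all terms of order $h$ vanish by parity. Hence
$$\tfrac12N_2'(v)(\eta\varphi)=2g\operatorname{Re}\langle n\psi,\eta\rangle+O(h^2)\|\eta\|_{H^1}.$$
For $w=\xi$, an integration by parts in $r$ gives
$$\tfrac12N_2'(v)\xi=\operatorname{Re}\langle2n\psi\zeta,\xi\rangle+O(h)\|\xi\|_h.$$
Now add (12), and (11) with $w=\xi$. Use $\xi\perp\varphi$ and $\|\xi\|_h\le h\|w\|_*$, and bound the terms with $l\ge3$ by Lemma 5(i). This proves (b).

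**Step 4: proof of (a).** The symbol $\mathsf t=T(v,v,v)$ is even, because $\check v\check v^*\check v$ has a symmetric kernel. Also $D\mathsf t=T(Dv,v,v)$. By (16),
$$N_3(v)=\|D\mathsf t\|^2+E_b\|\mathsf t\|^2+O(h^2)=\langle\varphi_3,\zeta\rangle\int_{\mathbb T}n^3+O(h).\tag{17}$$
By (5), $N_2(v)=h^2\mathcal Q(v,\mathsf t)-\langle Vv,\mathsf t\rangle$. Apply (11) and (16), and take real parts. The term containing $(B\times r)\cdot p\varphi$ is purely imaginary to leading order, so
$$N_2(v)=-\operatorname{Re}\langle Vv,\mathsf t\rangle+h^2\langle\varphi,\varphi_3\rangle\operatorname{Re}\langle L\psi,n\psi\rangle+O(h^2\delta_h).\tag{18}$$

Introduce the signed measure
$$d\mu=-(V\varphi)(r_1+r_2+r_3)\,\varphi(r_1)\varphi(r_2)\varphi(r_3)\,dr_1dr_2dr_3.$$
All its absolute moments are finite. Moreover $\int d\mu=g$ and $\int s\otimes s\,d\mu=\int t\otimes t\,d\mu=G$. By (8),
$$-\operatorname{Re}\langle Vv,\mathsf t\rangle=\int\mathcal I\,d\mu+O(h^2\delta_h),\qquad\mathcal I=\operatorname{Re}\int_{\mathbb T}\bar\psi\;S_{hs}\psi\;\overline{S_{h(s+t)}\psi}\;S_{ht}\psi.$$

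Put $\nabla_y=iy\cdot\Pi$. Then $\bar\psi\nabla_y\psi=a_y+ib_y$, where $a_y=\frac12y\cdot\nabla n$ and $b_y=y\cdot j$. We expand $\mathcal I$ in the differences $d_y=S_{hy}\psi-\psi$, for $y\in\{s,t,s+t\}$.

Each linear term equals
$$\operatorname{Re}\langle n\psi,d_y\rangle=h\int_{\mathbb T}na_y+h^2\int_0^1(1-\theta)\operatorname{Re}\langle S_{-\theta hy}(n\psi),\nabla_y^2\psi\rangle\,d\theta.$$
The first integral vanishes. Since $n\psi$ is bounded in $H^1$, removing $S_{-\theta hy}$ costs $O(h^3\ell^3)$. An integration by parts then gives $-\frac{h^2}2\int_{\mathbb T}(3a_y^2+b_y^2)$.

The quadratic terms sum to
$$h^2\int_{\mathbb T}\big(a_sa_t-b_sb_t+a_{s+t}^2+b_{s+t}^2\big)+O(h^3\ell^3),$$
and the cubic term is $O(h^3\ell^3)$. In the total, all terms containing $b$ cancel, leaving
$$\mathcal I=\int_{\mathbb T}n^2-2h^2\int_{\mathbb T}(a_s^2+a_t^2)+O(h^3\ell^3).$$
Therefore
$$-\operatorname{Re}\langle Vv,\mathsf t\rangle=g\int_{\mathbb T}n^2-h^2\int_{\mathbb T}\nabla n\cdot G\nabla n+O(h^2\delta_h).$$
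Since $\mathcal F(v)=\mathcal Q(v)+N_2(v)+2h^2N_3(v)+O(h^4)$, this and (14), (17), (18) prove (a).

**Step 5: proof of (c).** We have $\Pi_hw=(\Pi\eta)\varphi+h\mathsf a\eta\varphi+\Pi_h\xi$, and $\int\varphi\,\Pi_h\xi\,dr=h\int\mathsf a\varphi\xi\,dr$. Hence
$$\|\Pi_hw\|^2=\|\Pi\eta\|^2+\|\Pi_h\xi\|^2+O(h)\|w\|_*^2.$$
The following three identities also hold up to $O(h)\|w\|_*^2$.

- $h^{-2}\mathsf q(w)=h^{-2}\mathsf q(\xi)$, by (6) and (7).
- $\langle w,W_hw\rangle=\langle\eta,W\eta\rangle$, by (13) with $F=|\eta|^2\in W^{1,1}$.
- $\tau(\check w^*k\check v\check v^*\check w)=\sum_i\langle D_iw,T(D_iv,v,w)\rangle+E_b\langle w,T(v,v,w)\rangle$.

In the last expression, (3) and (10) let us replace $w,Dw,Dv$ by $\eta\varphi,\eta\,p\varphi,\psi\,p\varphi$, with the same error. By (15), the result is $g\int_{\mathbb T}n|\eta|^2+O(h)\|w\|_*^2$. Adding the terms proves (c). ∎

## 6. Proofs of Theorems 1 and 2

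Let $\Gamma$ be any state, with $\Psi,\xi$ as in (1). Choose $\psi,\eta$ by Lemma 6, and put
$$w=\eta\varphi+\xi,\qquad Y=2\operatorname{Re}\langle L_\psi\psi,\eta\rangle+\langle\eta,L_\psi\eta\rangle\ge\tfrac18\|\eta\|_{H^1}^2.$$
Lemma 5(iii) and Proposition 7 give
$$\begin{aligned}h^{-1}\mathcal E^{\rm BCS}(\Gamma)\ge{}&\mathcal E^{\rm GP}(\psi)+h^2K(\psi)+Y+\tfrac14\|\Pi_h\xi\|^2+h^{-2}\mathsf q(\xi)+2\operatorname{Re}\langle J_\psi,\xi\rangle\\&-C\big(h^2\delta_h+h\delta_h\|w\|_*+h\|w\|_*^2\big).\end{aligned}\tag{19}$$
We also use the following identity, valid for any $\psi,\eta\in H^1$ with $Y$ given by the same formula:
$$\mathcal E^{\rm GP}(\psi+\eta)=\mathcal E^{\rm GP}(\psi)+Y+g\big\||\psi+\eta|^2-|\psi|^2\big\|^2.\tag{20}$$

### Proof of Theorem 1

Apply Lemma 5(ii) and Proposition 7(a) to a GP minimizer. This gives $E^{\rm BCS}\le hE^{\rm GP}+Ch^3$.

In (19), use $|K(\psi)|\le C$, $|\langle J_\psi,\xi\rangle|\le Ch\|w\|_*$ and Lemma 4(ii). For small $h$ we obtain
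$$h^{-1}\mathcal E^{\rm BCS}(\Gamma)\ge\mathcal E^{\rm GP}(\psi)+\tfrac12Y+c\|w\|_*^2-Ch^2.\tag{21}$$
Since $\mathcal E^{\rm GP}(\psi)\ge E^{\rm GP}$, this proves the lower bound and the estimates on $\psi$, $\eta$ and $\xi$. It also gives $Y\le C(\epsilon+h^2)$.

In the setting of [1], the bound on $\mathcal E^{\rm GP}(\Psi)$ follows from (20) and the Sobolev inequality $\|\eta\|_4\le C\|\eta\|_{H^1}$. To estimate $\sigma$, put
$$\mathcal R\Psi=\Big[e^{-i\omega}\Psi(X)-\tfrac12\Psi(X+\tfrac{hr}2)-\tfrac12\Psi(X-\tfrac{hr}2)\Big]\varphi(r).$$
Then $(h\operatorname{Tr}\sigma\sigma^*)^{1/2}\le\|\xi\|+\|\mathcal R\psi\|+\|\mathcal R\eta\|$. Since $|\omega|\le C_Ah^2|r|^2$, Taylor's formula gives
$$\|\mathcal R\psi\|\le C_Ah^2\|\psi\|_{H^2},\qquad\|\mathcal R\eta\|\le C_Ah\|\eta\|_{H^1}.$$
This proves the last claim. ∎

### Proof of Theorem 2

Any sequence of regular functions has a subsequence converging weakly in $H^2$, strongly in $H^1$, and uniformly. Along it, $n$ converges weakly in $H^2$, $j$ weakly in $H^1$, and $J_\psi$ strongly in $L^2$. So $\mathcal E^{\rm GP}$ and $\mathcal E_1$ pass to the limit. In particular, the minimum $E_1$ is attained.

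*Upper bound.* Let $\psi\in\mathcal M$ and $v=\psi\varphi$. Let $\tilde J$ be $J_\psi$ with $B$ replaced by a smooth periodic field $\tilde B$, and put $\tilde\xi=-R\tilde J$. By Lemma 4(i), Lemma 5 applies to $v+h^2\tilde\xi$. By Hölder's inequality and Proposition 7(a), (b), for fixed $\tilde B$,
$$\begin{aligned}\mathcal F(v+h^2\tilde\xi)&=\mathcal F(v)+h^2\mathcal F'(v)\tilde\xi+h^4\mathcal Q(\tilde\xi)+O(h^4)\\&=E^{\rm GP}+h^2\big[K(\psi)+2\operatorname{Re}\langle J_\psi,\tilde\xi\rangle+\langle\tilde\xi,H\tilde\xi\rangle\big]+o(h^2).\end{aligned}$$
As $\tilde B\to B$ uniformly, the bracket tends to $\mathcal E_1(\psi)$. Hence $E^{\rm BCS}\le hE^{\rm GP}+h^3E_1+o(h^3)$.

*Lower bound.* Let $\mathcal E^{\rm BCS}(\Gamma_h)\le E^{\rm BCS}+o(h^3)$. By (21), $\|w_h\|_*=O(h)$ and $\mathcal E^{\rm GP}(\psi_h)\to E^{\rm GP}$. So the error in (19) is $o(h^2)$.

Write $J=J_{\psi_h}$. By Lemma 4(i), we may apply (6) with $f=RJ$. This lets us complete the square:
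$$h^{-2}\mathsf q(\xi_h)+2\operatorname{Re}\langle J,\xi_h\rangle=h^2\mathsf q(h^{-2}\xi_h+RJ)-h^2\langle J,RJ\rangle+O(h^4).$$
Now (19) and Lemma 4(ii) yield
$$h^{-3}\big(\mathcal E^{\rm BCS}(\Gamma_h)-hE^{\rm GP}\big)\ge\mathcal E_1(\psi_h)+c\|h^{-2}\xi_h+RJ_{\psi_h}\|^2-o(1).$$
Every limit point of $\psi_h$ lies in $\mathcal M$. Comparison with the upper bound proves the expansion and the convergence statements.

*Sharpness.* Take $\Lambda=\mathbb Z^3$, $A=0$ and $\chi_\lambda=0$. If $\psi_*>0$ solves $L_{\psi_*}\psi_*=0$, then $L_{\psi_*}\ge0$, with kernel $\mathbb C\psi_*$. By (20), $\mathcal M=\{e^{i\vartheta}\psi_*\}$.

For the energy, choose $\theta=2+\cos2\pi X_1$, $\psi_*=\kappa\theta$ and $W=\theta''/(4\theta)-2g\kappa^2\theta^2$. An integration by parts gives
$$E_1=\frac{\kappa^2}{32}\,\|(e_1\cdot r)\varphi\|^2\int_0^1\Big(2\theta''^2+\frac{2\theta'^4}{3\theta^2}\Big)dX_1+O(\kappa^4).$$
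This is positive for small $\kappa>0$.

For $\sigma$, take $W=-1$, so that $\psi_*$ is constant and $n=1/(2g)$. Whichever function $\Psi$ is used in (2), the $X$-average of the main term is a multiple of $\varphi$. So, for $\Gamma_h$ as above,
$$\operatorname{Tr}\sigma\sigma^*\ge h^{-1}\Big\|\int_{\mathbb T}\xi_h\,dX\Big\|^2=h^3\big(4n^3\|R\zeta\|^2+o(1)\big).$$
Finally, $R\zeta\ne0$. Otherwise $(q^2+E_b)\hat\varphi^3=g\hat\varphi$. Continuity and $\hat\varphi(0)>0$ would then force $\hat\varphi^2=g/(q^2+E_b)$ everywhere, and this is not integrable. ∎

## 7. Proof of Theorem 3

Fix $N$. Constants may now depend on $N,\Lambda,A,W$.

**Step 1: the gradient is smooth and even in $h$.** Let $\mathcal S^s$ be the Fréchet space of symbols that are smooth in $X$ with values in $\mathcal H^s$. By Sobolev embedding in $X$, the topology of $\mathcal S^0$ is given by the seminorms
$$\big\|\langle r\rangle^l\sup_X|\Pi_{i_1}\cdots\Pi_{i_m}u|\big\|_{L^2_r}.$$
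So Lemma 5 applies uniformly to even symbols in bounded subsets of $\mathcal S^1$. Also $\|\langle r\rangle^{-1}w\|_{L^2_XH^1_r}\le C\|w\|_h$. Hence $|\langle w,F\rangle|\le C\|w\|_h$, uniformly for $F$ in bounded subsets of $\mathcal S^{-1}$.

The formulas for $\mathsf a$, $\mathsf b$, $\Theta$ and $W(X+hr/2)$ make sense for $h\in[-1,1]$. They are smooth, with all derivatives polynomially bounded in the relative variables. Furthermore,
$$\partial_hS_{hy}=S_{hy}\,iy\cdot\Pi,\qquad[\Pi,S_y]=2\Big(\int_0^1y\times B(X+\theta y)\,d\theta\Big)S_y.$$
With (8) and Young's inequality, it follows that the maps
$$D_i:\mathcal S^s\to\mathcal S^{s-1}\ \ (s=0,1),\qquad W(X+hr/2):\mathcal S^0\to\mathcal S^0,\qquad T:(\mathcal S^0)^3\to\mathcal S^0$$
are continuous and depend smoothly on $h\in[-1,1]$. The map $V:\mathcal S^1\to\mathcal S^{-1}$ is also continuous.

Let $\mathcal F_N$ be $\mathcal F$ with the terms $l>N+2$ omitted. By Lemma 5(i), this changes $\mathcal F(v)$ by $O(h^{2N+2})$ and $\mathcal F'(v)w$ by $O(h^{2N+2})\|w\|_h$.

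As in Step 3 of Proposition 7, cyclicity writes $N_l'(v)w$ as a sum of terms $2\operatorname{Re}\langle w,F\rangle$ and $2\operatorname{Re}\langle D_iw,F\rangle$. Each $F$ is a constant times an iterated $T$-product of $v$, $D_iv$ and $W(X+hr/2)v$. Integrating by parts and taking even parts, we get, for even $v\in\mathcal S^1$,
$$h^2\mathcal F_N'(v)w=2\operatorname{Re}\langle w,\mathcal G(h,v)\rangle.$$
Here $\mathcal G(h,v)\in\mathcal S^{-1}$ is even in $r$. It is a continuous real polynomial in $v$ and is smooth in $h$.

The substitution $(h,r)\to(-h,-r)$ preserves $T$, $V$ and $W(X+hr/2)$, and changes the sign of $D$. The factors $D$ occur in pairs, so $\mathcal G$ and $h^2\mathcal F_N$ are even in $h$. Thus $\mathcal G$ has a Taylor expansion
$$\mathcal G(h,v)\sim Hv+h^2\mathcal G_1(v)+h^4\mathcal G_2(v)+\cdots.$$
Proposition 7(b) identifies
$$\int\varphi\,\mathcal G_1(\psi\varphi)\,dr=L_\psi\psi.\tag{22}$$

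**Step 2: solving in all but finitely many directions.** Let $P$ be the spectral projection of $\Pi^2$ onto $[0,8(M+1)]$. It has finite rank. For every bounded $\psi$,
$$\langle\eta,L_\psi\eta\rangle\ge\langle\eta,L\eta\rangle\ge\tfrac18\|\eta\|_{H^1}^2\qquad\text{if }P\eta=0.\tag{23}$$
For $z\in\operatorname{Ran}P$, the functional $\mathcal E^{\rm GP}$ is therefore uniformly convex on $z+\operatorname{Ran}P^\perp$. Let $\psi_0(z)$ be its minimizer there. It solves $P^\perp L_{\psi_0}\psi_0=0$ and is smooth.

The linearization of $\psi\mapsto L_\psi\psi$ at $\psi_0$ is
$$\mathcal L\chi=L_{\psi_0}\chi+4g\psi_0\operatorname{Re}(\bar\psi_0\chi).$$
By (23) and elliptic regularity, $P^\perp\mathcal L:P^\perp H^{s+2}\to P^\perp H^s$ is an isomorphism for every $s\ge0$. By the analytic implicit function theorem, $\psi_0(z)$ is real analytic in $z$, with values in every $H^s$.

We look for
$$v(h,z)=\sum_{l=0}^{N+1}h^{2l}v_l(z),\qquad v_l=\psi_l\varphi+\xi_l,$$
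with $\xi_0=0$, $\psi_{N+1}=0$, $\xi_l\perp\varphi$, and $P\psi_l=0$ for $l\ge1$. We require that, for $0\le l\le N$, the coefficient of $h^{2l+2}$ in $\mathcal G(h,v(h,z))$ lie in $(\operatorname{Ran}P)\varphi$.

For $l=0$, the coefficient is $H\xi_1+\mathcal G_1(v_0)$. By (22), the choice $\xi_1=-R\mathcal G_1(v_0)$ works.

For $l\ge1$, the coefficient is
$$H\xi_{l+1}+\mathcal G_1'(v_0)v_l+(\text{a polynomial in }v_0,\dots,v_{l-1}).$$
Take its component along $\varphi$ and apply $P^\perp$. By (22), the requirement becomes an equation for $P^\perp\mathcal L\psi_l$, whose right side involves only $v_0,\dots,v_{l-1}$ and $\xi_l$. This determines $\psi_l$. Applying $R$ to the component orthogonal to $\varphi$ then determines $\xi_{l+1}$, which lies in $\mathcal S^1$ by Lemma 4(i).

Each $v_l$ is obtained from $\psi_0$ by finitely many continuous polynomial maps and inversions of $P^\perp\mathcal L$. It is therefore real analytic in $z$, in each norm defining $\mathcal S^1$. Uniformly for bounded $z$, we conclude that
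$$|\mathcal F'(v(h,z))w|\le Ch^{2N+2}\|w\|_h\qquad\text{if }P\!\int\varphi w\,dr=0,\tag{24}$$
$$\mathcal F(v(h,z))=F(h^2,z)+O(h^{2N+2}),\qquad F(t,z)=\sum_{l=0}^Nt^lF_l(z).\tag{25}$$
The $F_l$ are real analytic and invariant under $z\mapsto e^{i\vartheta}z$, and $F_0(z)=\mathcal E^{\rm GP}(\psi_0(z))$.

**Step 3: reduction to finite dimensions.** By Theorem 1, there is $\varrho>C_0$ such that $\|\Psi\|\le\varrho$ whenever $\mathcal E^{\rm BCS}(\Gamma)\le h(E^{\rm GP}+1)$. For such a state, put $z=P\Psi$, $v=v(h,z)$ and $w=u-v$. Then (24) applies to $w$.

Since $v-v_0=O(h^2)$ in $\mathcal S^1$, we have $\mathcal B_v(w)=\mathcal B_{v_0}(w)+O(h^2)\|w\|_h^2$. Proposition 7(c), (23) and Lemma 4(ii) give $\mathcal B_{v_0}(w)\ge c\|w\|_*^2$. Lemma 5(iii), with (24) and (25), now yields
$$h^{-1}\mathcal E^{\rm BCS}(\Gamma)\ge F(h^2,z)+c\|w\|_*^2-Ch^{2N+2}.\tag{26}$$
Lemma 5(ii) gives the matching upper bound. Hence
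$$h^{-1}E^{\rm BCS}=m_N(h^2)+O(h^{2N+2}),\qquad m_N(t)=\min_{\|z\|\le\varrho}F(t,z).\tag{27}$$

**Step 4: proof of (a).** We use two standard facts [11, 12]:

- Globally subanalytic sets are closed under Boolean operations and projections, and include the graphs of analytic functions restricted to compact boxes.
- A bounded function on $(0,1)$ with globally subanalytic graph is, near $0$, a convergent power series in $t^{1/d}$ for some integer $d\ge1$.

By the first fact, the graph of $m_N$ is globally subanalytic. By the second, $m_N$ has such a series. By (27), the series for different $N$ agree up to the stated errors, so together they define one asymptotic expansion. Theorem 2 identifies its terms through order $h^3$. This proves (a).

**Step 5: proof of (b).** Let $\mathcal M$ be nondegenerate, and put $z_*=P\psi_*$. Then $\psi_0(z_*)=\psi_*$, and $z_*\ne0$ because $\psi_0(0)=0$. The minimizers of $F_0$ are the points $e^{i\vartheta}z_*$.

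The Hessian of $F_0$ at $z_*$ is the Hessian of $\mathcal E^{\rm GP}$ composed with $\psi_0'(z_*)$. Since $P\psi_0'(z_*)$ is the identity, its kernel is $\mathbb Riz_*$.

By phase invariance, we may restrict to the slice where $\langle z_*,z\rangle$ is real and nonnegative. There $z_*$ is the unique minimum of $F_0$, and it is interior and nondegenerate. By compactness and the analytic implicit function theorem, for small $t$ the function $F(t,\cdot)$ has a unique minimizer $z(t)$ on the slice with $\|z\|\le\varrho$. It is analytic in $t$, and
$$F(t,z)\ge m_N(t)+c\|z-z(t)\|^2.$$
Thus $m_N$ is analytic at $0$, and only odd powers of $h$ occur in $E^{\rm BCS}$.

For the statement on states, use (26) and (27) with $2N+1$ in place of $N$. After a phase rotation, they give
$$\|w\|_*+\|z-z(h^2)\|=O(h^{2N+2}).$$
Taylor expansion of $v(h,z(h^2))$ in $h^2$ produces $u_0,\dots,u_N$.

Finally, let $A=0$, $\chi_\lambda=0$ and $E^{\rm GP}<0$. There is a nonnegative minimizer $\psi_*\ne0$, and it is the simple ground state of $L_{\psi_*}$. By (20), it is unique up to phase. Half the Hessian is $L_{\psi_*}$ on imaginary directions and $L_{\psi_*}+4g\psi_*^2>0$ on real directions. So $\mathcal M$ is nondegenerate. ∎

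## References

1. C. Hainzl, R. Seiringer, *Low density limit of BCS theory and Bose–Einstein condensation of fermion pairs*, Lett. Math. Phys. 100 (2012), 119–138; arXiv:1105.1100.
2. C. Hainzl, B. Schlein, *Dynamics of Bose–Einstein condensates of fermion pairs in the low density limit of BCS theory*, J. Funct. Anal. 265 (2013); arXiv:1203.2811.
3. G. Bräunlich, C. Hainzl, R. Seiringer, *Bogolubov–Hartree–Fock theory for strongly interacting fermions in the low density limit*, Math. Phys. Anal. Geom. 19 (2016), 13; arXiv:1511.08047.
4. R. L. Frank, M. Lemm, B. Simon, *Condensation of fermion pairs in a domain*, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1608.01088.
5. A. Calignano, M. Correggi, *Derivation of the Gross–Pitaevskii theory for interacting fermions in a trap*, arXiv:2208.04584.
6. P. Pieri, G. C. Strinati, *From the Bogoliubov–de Gennes equations for superfluid fermions to the Gross–Pitaevskii equation for condensed bosons*, arXiv:cond-mat/0301023.
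7. R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, *Microscopic derivation of Ginzburg–Landau theory*, J. Amer. Math. Soc. 25 (2012), 667–713.
8. A. Deuchert, C. Hainzl, M. Maier, *Microscopic derivation of Ginzburg–Landau theory and the BCS critical temperature shift in a weak homogeneous magnetic field*, arXiv:2105.05623; and the sequel for general external fields, arXiv:2210.09356.
9. R. L. Frank, C. Hainzl, D. H. Ou Yang, *From Bogoliubov–de Gennes to Ginzburg–Landau: critical points near $T_c$ in the non-magnetic case*, arXiv:2605.26008.
10. G. Nenciu, *On asymptotic perturbation theory for quantum mechanics: almost invariant subspaces and gauge invariant magnetic perturbation theory*, J. Math. Phys. 43 (2002), 1273–1298.
11. L. van den Dries, *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. 15 (1986), 189–193.
12. E. Bierstone, P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.
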